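# Fractional mean field games by the maximum principle and a single fixed point

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the three main theorems of Cirant and Goffi on time-dependent fractional mean field games: viscous existence, the vanishing viscosity limit with its regularity for every $s\in(0,1)$, and uniqueness. The uniform bounds come from a pointwise maximum principle. Existence follows from one application of Schaefer's theorem to an explicit integral map, so neither equation has to be solved separately.

## 1. Statement and context

### 1.1 The theorem

Fix $s\in(0,1)$ and $Q=\mathbb T^d\times[0,T]$. For $\sigma\ge0$ let $A=-\sigma\Delta+(-\Delta)^s$, and consider

$$-\partial_tu+Au+H(x,Du)=V,\qquad u(T)=u_T,\tag{HJ}$$

$$\partial_tm+Am=\operatorname{div}(mb),\qquad m(0)=m_0,\qquad b:=D_pH(x,Du).\tag{FP}$$

The system $(\mathrm{MFG}_\sigma)$ consists of these equations with $V=F[m(t)]$. Let $\mathcal P$ be the compact space of probability measures on $\mathbb T^d$, with the Monge–Kantorovich distance $\mathbf d_1$. We assume:

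**(H)** $H\in C^3(\mathbb T^d\times\mathbb R^d)$ is convex in $p$, and $H(x,0)=0$. There are $\gamma>1$ and $c,C>0$ such that, for $|p|\ge1$ and all $x,q$,

$$p\cdot D_pH-H\ge c|p|^\gamma-C,\qquad D^2_{pp}H\,q\cdot q\ge c|p|^{\gamma-2}|q|^2-C,$$

$$|D^2_{xx}H|\le C|p|^\gamma,\qquad |D^2_{px}H|\le C|p|^{\gamma-1}.$$

**(F)** $F:\mathcal P\to C^2(\mathbb T^d)$ is Lipschitz, hence bounded.

**(I)** $u_T,m_0\in C^4(\mathbb T^d)$, and $m_0$ is a probability density.

The hypotheses of [CG] imply these.

Let $H_p^\mu=(I-\Delta)^{-\mu/2}L^p(\mathbb T^d)$ and

$$\mathcal H_p^\mu=\{w\in L^p(0,T;H_p^\mu):\ \partial_tw\in L^p(0,T;H_p^{\mu-2s})\}.$$

A *solution* of $(\mathrm{MFG}_\sigma)$ is a pair $u,m\in L^2(Q)$, with $Du\in L^\infty(Q)$ and $m(t)\in\mathcal P$, that satisfies the equations and data in the sense of distributions. It is *classical* if $u,m\in C^{2,1}(Q)$. For $\sigma=0$, it is a *weak solution* if, for some constant $C$,

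$$u\in\mathcal H_2^s,\quad m\in L^2(0,T;H_2^s),\quad \partial_tm\in L^2(0,T;H_2^{-1}),\quad \operatorname{div}b\le C.\tag{1}$$

This is the notion in [CG, Definitions 3.1 and 3.4]. The one-sided bound, understood in distributions, is part of their Definition 3.1, where the drift is $-b$.

**Theorem.** *Assume* (H), (F), (I).

**(A)** *If $\sigma>0$ or $s>1/2$, then $(\mathrm{MFG}_\sigma)$ has a classical solution.*

**(B)** *Let $(u_\sigma,m_\sigma)$ be any classical solutions, with $\sigma\to0^+$. Along a subsequence:*

- *$u_\sigma\to u$ uniformly;*
- *$Du_\sigma\to Du$ in $C([0,T];L^p)$ for all $p<\infty$;*
- *$m_\sigma\to m$ in $C([0,T];\mathcal P)$ and weakly-$\ast$ in $L^\infty(Q)$.*

*The limit is a weak solution of $(\mathrm{MFG}_0)$. If $s\le1/2$, then $(u,m)\in\mathcal H_p^{2s}\times\mathcal H_p^{2s-1}$ for all $p\in(1,\infty)$. If $s>1/2$, the limit is classical, and $\partial_tu,\partial_tm,(-\Delta)^su,(-\Delta)^sm$ are $\bar\alpha$-Hölder in $x$ and $\bar\alpha/(2s)$-Hölder in $t$ on $Q$, with $\bar\alpha=(1-s)/2$.*

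**(C)** *If $\int(F[m_1]-F[m_2])\,d(m_1-m_2)>0$ whenever $m_1\ne m_2$, then $(\mathrm{MFG}_0)$ has exactly one weak solution.*

**(D)** *If $s>1/2$, there is $T^*>0$, depending only on $d,s,H,F,u_T,m_0$, such that $(\mathrm{MFG}_0)$ has at most one solution when $T\le T^*$.*

This contains Theorems 1.1, 1.2 and 1.3 of [CG].

### 1.2 Previous work

The theorem is due to Cirant and Goffi [CG]. Their scheme of vanishing viscosity and semiconcavity follows the first-order theory of Lasry and Lions [LL, Ca].

Ersland and Jakobsen [EJ] obtain classical solutions on $\mathbb R^d$ for more general Lévy operators of order greater than one, which corresponds to $s>1/2$. They solve each equation separately, using viscosity solutions, heat kernel bounds and Duhamel iterations. They then apply Schauder's theorem on a set of curves of measures.

I know of no proof of the full statement other than [CG]. This comparison and the references are from memory, as I could not search the literature.

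### 1.3 What is new

The contribution is the proof. It makes the following replacements.

| Step | In [CG] | Here |
|---|---|---|
| Semiconcavity | Adjoint equation and integral estimates | Maximum of $u_{\xi\xi}-\lambda u$ over $(x,t,\xi)$ |
| Existence | Contraction, continuation, linear parabolic theory, then Schauder's theorem | One fixed point of an explicit map |
| Compactness | Parabolic Bessel space embeddings | Arzelà–Ascoli |
| Regularity, $s\le1/2$ | Maximal $L^p$ regularity | Read directly from the equations |
| Regularity, $s>1/2$ | Maximal regularity, Kato–Ponce and chain rules, Schauder estimates | One integrable kernel bound |
| Short-time uniqueness | Fractional product estimates | An $L^\infty\times L^1$ estimate |

In the range $s>1/2$, the proof also avoids the separate solvability theories and the viscosity solutions used in [EJ].

Several ideas are borrowed. The function $u_{\xi\xi}-\lambda u$ is a Bernstein-type pointwise counterpart of the adjoint computation in [CG]. Maximizing over directions is a classical device for second derivative estimates. Duhamel bootstrapping is standard and is used in [EJ]. Part (C) uses the Lasry–Lions identity and a one-sided estimate in the spirit of Douglis and Kruzhkov. Part (D) is the contraction argument of [CG] in simpler norms.

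### 1.4 Textbook facts used

**(T1) Schaefer's theorem** [GT, Theorem 11.3]. A continuous compact map $\Phi$ of a Banach space into itself has a fixed point if the solutions of $z=\theta\Phi(z)$, $\theta\in[0,1]$, form a bounded set.

**(T2) Convexity of Hölder norms** [Hö, Appendix A]. For $r=(1-\theta)r_0+\theta r_1$, with $r_i\ge0$ and $\theta\in[0,1]$,
$$\|f\|_{C^r}\le C\|f\|_{C^{r_0}}^{1-\theta}\|f\|_{C^{r_1}}^\theta.$$

**(T3) Stable laws** [Fe, Chapter XIII]. There is a probability measure $\eta$ on $(0,\infty)$ with $\int e^{-zr}\eta(dr)=e^{-z^s}$ for $z\ge0$.

**(T4) The integral formula.** We have
$$(-\Delta)^sf(x)=c_{d,s}\int_{\mathbb R^d}\frac{2f(x)-f(x+y)-f(x-y)}{|y|^{d+2s}}\,dy.$$
Since $1+s>2s$, this shows that $(-\Delta)^s:C^{1+s}\to C^0$ is bounded.

**(T5) Basic properties of $H_p^\mu$.** For $1<p<\infty$, these spaces decrease in $\mu$, and $H_p^1=W^{1,p}$. The operators $D:H_p^\mu\to H_p^{\mu-1}$ and $(-\Delta)^s:H_p^\mu\to H_p^{\mu-2s}$ are bounded. These consequences of the Marcinkiewicz multiplier theorem serve only to identify the spaces named in (B).

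## 2. The linear equation

Write $C_tC^r=C([0,T];C^r(\mathbb T^d))$. For $r>0$, let $X^r$ be the space of measurable functions on $Q$ with $\|w\|_{X^r}=\sup_t\|w(t)\|_{C^r}<\infty$. Put $X^0=L^\infty(Q)$.

The symbol of $A$ is $a_k=\sigma|2\pi k|^2+|2\pi k|^{2s}$. Let $g=g_0+\operatorname{div}G$ with $g_0,G\in L^2(Q)$. Testing with $\phi(t)e^{-2\pi ik\cdot x}$ shows that the distributional equation $\partial_tw+Aw=g$ is equivalent to

$$\hat w_k'+a_k\hat w_k=\hat g_k\qquad(k\in\mathbb Z^d).\tag{2}$$

We always take the representative of $w$ with continuous Fourier coefficients. Set

$$P_t=e^{-tA},\qquad Sg(t)=\int_0^tP_{t-\tau}g(\tau)\,d\tau,\qquad S^*g(t)=\int_t^TP_{\tau-t}g(\tau)\,d\tau.$$

Solving (2) gives Duhamel's formula $w=P_tw(0)+Sg$. Thus (HJ) and (FP) are equivalent to

$$u=P_{T-t}u_T+S^*\big(V-H(x,Du)\big),\qquad m=P_tm_0+\operatorname{div}S(mb).\tag{3}$$

Put $\kappa=2$ if $\sigma>0$, and $\kappa=2s$ if $\sigma=0$. The hypothesis of (A) then reads $\kappa>1$. The operator $P_t$ is convolution with a probability density $K_t$ on $\mathbb R^d$ satisfying

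$$\|D^jK_t\|_{L^1}\le C_jt^{-j/\kappa}\qquad(j\ge1),\tag{4}$$

where $C_j$ may depend on $\sigma$.

To see this, let $h_r$ be the Gaussian kernel of $e^{r\Delta}$, so that $\|D^jh_r\|_{L^1}=c_jr^{-j/2}$. For $\sigma=0$, (T3) gives $K_t=\int h_{t^{1/s}r}\,\eta(dr)$. Then (4) follows from

$$\Gamma(j/2)\int r^{-j/2}\eta(dr)=\int_0^\infty z^{j/2-1}e^{-z^s}dz<\infty.$$

For $\sigma>0$, convolve this kernel with $h_{\sigma t}$ and put the derivatives on the Gaussian.

In particular, $P_t$ preserves order and constants and is a contraction on every $L^p$ and $C^r$. By density of trigonometric polynomials, $P_tf\to f$ uniformly as $t\to0$ for continuous $f$.

**Lemma 1 (maximum principle).** *Let $w,g\in C(Q)$ satisfy $\partial_tw+Aw=g$ in distributions. If $e^{-\omega t}w$ attains its maximum over $Q$ at $(x_0,t_0)$ with $t_0>0$, then $\omega w\le g$ at that point.*

*Proof.* The function $z=e^{-\omega t}w$ solves the same equation with right side $f=e^{-\omega t}(g-\omega w)$. Duhamel's formula on $[t_0-h,t_0]$ gives

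$$z(x_0,t_0)=\big(P_hz(t_0-h)\big)(x_0)+hf(x_0,t_0)+o(h).$$

The first term on the right is at most $\max z=z(x_0,t_0)$. Hence $f(x_0,t_0)\ge0$. ∎

When $\kappa>1$, fix $\varepsilon=1/N$, with $N$ an integer, such that $1+\varepsilon<\kappa$.

**Lemma 2 (smoothing).** *If $\kappa>1$, then $S,S^*:X^r\to X^{r+1+\varepsilon}$ are bounded for every $r\ge0$.*

*Proof.* Since $P_t$ commutes with derivatives, we may assume $0\le r<1$. For $r=0$, read $C^0$ as $L^\infty$ below. Let $f_\rho$ be a mollification of $f$ at scale $\rho=t^{1/\kappa}$. By (4),

$$\|D^3P_tf\|_\infty\le C\rho^{-3}\|f-f_\rho\|_\infty+C\rho^{-2}\|Df_\rho\|_\infty\le C\rho^{r-3}\|f\|_{C^r}.$$

So $\|P_tf\|_{C^3}\le C\rho^{r-3}\|f\|_{C^r}$ for $t\le T$. Combining this with $\|P_tf\|_{C^r}\le\|f\|_{C^r}$ and (T2) gives

$$\|P_tf\|_{C^{r+1+\varepsilon}}\le Ct^{-(1+\varepsilon)/\kappa}\|f\|_{C^r}.$$

This power of $t$ is integrable at $0$. ∎

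**Lemma 3 (compactness).** *Let $\mathcal W$ be a family of functions on $Q$ such that, for each $k$, the coefficients $\hat w_k$, $w\in\mathcal W$, are equicontinuous in $t$.*

1. *If $\mathcal W$ is bounded in $X^{r'}$, it is a relatively compact subset of $C_tC^r$ for $0\le r<r'$.*
2. *If its members are $\mathcal P$-valued, it is a relatively compact subset of $C([0,T];\mathcal P)$.*

*Proof.* The values $w(t)$ lie in a compact subset of $C^r$, or in $\mathcal P$. On this compact set, $\sum_k2^{-|k|}|\hat f_k-\hat g_k|$ is a continuous metric, so it is uniformly equivalent to the original one. Hence $\mathcal W$ is equicontinuous, and Arzelà–Ascoli applies. ∎

By (2), the equicontinuity hypothesis holds for any family of solutions with $\sigma,w,g_0,G$ uniformly bounded. It also holds for any single solution. In particular, $F[m]\in C_tC^2$ for every solution of $(\mathrm{MFG}_\sigma)$.

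## 3. Regularity and uniform bounds

Write

$$D^2H[\xi,q]=D^2_{xx}H\,\xi\cdot\xi+2D^2_{px}H\,\xi\cdot q+D^2_{pp}H\,q\cdot q.$$

The growth conditions in (H) enter only through the following inequality. There are $\lambda,C_0>0$ such that, for $|\xi|=1$ and all $x,p,q$,

$$-D^2H[\xi,q]\le\lambda\,(p\cdot D_pH-H)+C_0(1+|q|).\tag{5}$$

For $|p|\ge1$, Young's inequality bounds the left side by

$$C|p|^\gamma+2C|p|^{\gamma-1}|q|-c|p|^{\gamma-2}|q|^2+C\le C'|p|^\gamma,$$

and we use the first inequality in (H). For $|p|\le1$, convexity bounds the left side by $C(1+|q|)$ and also gives $p\cdot D_pH-H\ge0$. This proves (5).

In this section we use only that $H$ is $C^3$, convex in $p$, zero at $p=0$, and satisfies (5). For $\theta\in[0,1]$, the Hamiltonian $\theta H$ has these properties with the same $\lambda,C_0$. We use $m_0\ge0$, but not $\int m_0=1$.

**Proposition 4 (regularity).** *Let $\kappa>1$ and $V\in C_tC^2$.*

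1. *If $u$ solves* (HJ) *and $Du\in L^\infty(Q)$, then $u\in C_tC^3$, and $\partial_tu,\partial_tDu\in C(Q)$.*
2. *If also $m\in L^\infty(Q)$ solves* (FP), *then $m\in C_tC^2$ and $\partial_tm\in C(Q)$.*

*Proof.* For $0\le r\le2$, (3) and Lemma 2 give

$$Du\in X^r\ \Longrightarrow\ V-H(x,Du)\in X^r\ \Longrightarrow\ u\in X^{r+1+\varepsilon}.$$

Taking $r=0,\varepsilon,\dots,2$ yields $u\in X^{3+\varepsilon}$. Since $D_pH\in C^2$, we get $b\in X^2$. For the same values of $r$,

$$m\in X^r\ \Longrightarrow\ mb\in X^r\ \Longrightarrow\ m\in X^{r+\varepsilon},$$

so $m\in X^{2+\varepsilon}$. Lemma 3 gives $u\in C_tC^3$ and $m\in C_tC^2$. Since $A:C^2\to C^0$ is bounded, the equations give the claims about time derivatives. ∎

**Proposition 5 (uniform bounds).** *In Proposition 4, suppose $\|V\|_{X^2},\|u_T\|_{C^2},\|m_0\|_\infty\le M$. Then*

$$|u|+|Du|\le C,\qquad D^2u\le CI,\qquad\operatorname{div}b\le C,\qquad 0\le m\le C,\tag{6}$$

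*where the last assertion concerns case 2 only. The constant depends only on $d,H,M$ and an upper bound for $T$. It is independent of $\sigma$, and the same constant works for all $\theta H$, $\theta\in[0,1]$.*

*Proof.* In Steps 1 and 2 we reverse time, so that $\partial_tu+Au=V-H(x,Du)$ and $u(0)=u_T$.

*Step 1: the bound on $u$.* At a maximum of $\pm e^{-t}u$ with $t>0$ we have $Du=0$, so Lemma 1 gives $\pm u\le\pm V\le M$. Since also $|u(0)|\le M$, we get $|u|\le M_1:=Me^T$.

*Step 2: semiconcavity.* For a unit vector $\xi$, put $w=u_{\xi\xi}-\lambda u$ and $q=D^2u\,\xi$. Differentiating the equation twice in distributions gives

$$\partial_tw+Aw=V_{\xi\xi}-\lambda V-b\cdot Dw-D^2H[\xi,q]-\lambda(b\cdot Du-H),$$

with $H$ and its derivatives evaluated at $(x,Du)$. The right side is continuous. By (5), it is at most

$$(1+\lambda)M-b\cdot Dw+C_0(1+|q|).$$

Let $\omega=C_0+1$, and maximize $e^{-\omega t}w$ jointly over $(x,t)\in Q$ and $|\xi|=1$. If the maximum is nonpositive or is attained at $t=0$, it is at most $(1+\lambda)M$.

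Otherwise, at the maximum point we have $t>0$, $w>0$ and $Dw=0$. Moreover, $\xi$ maximizes the quadratic form of $D^2u$, so it is an eigenvector. Therefore

$$|q|=|u_{\xi\xi}|\le w+\lambda M_1.$$

Lemma 1, applied with this $\xi$ fixed, gives

$$(C_0+1)w\le(1+\lambda)M+C_0(1+w+\lambda M_1).$$

This bounds $w$ at the maximum point. Hence $w\le C$ everywhere and for all $\xi$, and so $D^2u\le CI$.

*Step 3: the gradient and the drift.* Along any line parallel to the $i$-th axis, $\partial_iu$ is $1$-periodic, has a zero, and has derivative at most $C$. Comparing with zeros within distance $1$ on either side gives $|\partial_iu|\le C$. The matrix $D^2_{pp}H(x,Du)$ is thus bounded and nonnegative, so

$$\operatorname{div}b=\operatorname{tr}D^2_{px}H+\operatorname{tr}(D^2_{pp}H\,D^2u)\le C_1.$$

*Step 4: the density.* In the original time variable,

$$\partial_tm+Am=b\cdot Dm+m\operatorname{div}b.$$

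Take $\omega=C_1+1$. At a positive maximum of $\pm e^{-\omega t}m$ with $t>0$, Lemma 1 would give $\omega\le\operatorname{div}b$, which is false. Since $0\le m_0\le M$, we conclude that $0\le m\le Me^{\omega T}$. ∎

## 4. Existence: proof of (A)

For $f\in C(\mathbb T^d)$ define

$$\Pi f=\frac{|f|+|1-\int f|}{\int|f|+|1-\int f|}.$$

The denominator is at least $1$. Thus $\Pi:C(\mathbb T^d)\to\mathcal P$ is continuous, and it fixes probability densities. On the Banach space $E=C_tC^1\times C(Q)$, define

$$\Phi(u,m)=\Big(P_{T-t}u_T+S^*\big(F[\Pi m]-H(x,Du)\big),\ \ P_tm_0+\operatorname{div}S\big(mD_pH(x,Du)\big)\Big).$$

The arguments of $S^*$ and $S$ are continuous maps from $E$ to $C(Q)$, bounded on bounded sets. By Lemma 2, $\Phi$ has the same two properties as a map into $X^{1+\varepsilon}\times X^\varepsilon$. By Lemma 3, $\Phi:E\to E$ is continuous and compact.

Suppose $(u,m)=\theta\Phi(u,m)$ with $\theta\in[0,1]$. By (3), the pair solves (HJ) and (FP) with Hamiltonian $\theta H$, data $\theta u_T,\theta m_0$, and $V=\theta F[\Pi m]$. By (F), $V$ lies in a fixed bounded subset of $C_tC^2$. Propositions 4 and 5 therefore bound $(u,m)$ in $E$, independently of $\theta$.

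By (T1), $\Phi$ has a fixed point. It is classical by Proposition 4, and $m\ge0$ by Proposition 5. The case $k=0$ of (2) gives $\int m(t)=1$. Hence $\Pi m=m$, and the pair solves $(\mathrm{MFG}_\sigma)$. ∎

## 5. Vanishing viscosity: proof of (B)

**Convergence.** We may assume $\sigma\le1$. By Propositions 4 and 5, the pairs $(u_\sigma,m_\sigma)$ satisfy (6) uniformly. Lemma 3 gives a subsequence with $u_\sigma\to u$ in $C(Q)$ and $m_\sigma\to m$ in $C([0,T];\mathcal P)$. Consequently $F[m_\sigma]\to F[m]$ uniformly. By (6), also $m_\sigma\to m$ weakly-$\ast$ in $L^\infty(Q)$.

The function $\Delta u_\sigma(t)$ has mean zero and is uniformly bounded above, so it is uniformly bounded in $L^1$. Hence, for every $t$,

$$\int|Du_\sigma-Du_{\sigma'}|^2=-\int(u_\sigma-u_{\sigma'})\,\Delta(u_\sigma-u_{\sigma'})\le C\|u_\sigma-u_{\sigma'}\|_\infty.$$

Since the gradients are bounded, $Du_\sigma\to Du$ in $C([0,T];L^p)$ for all $p<\infty$.

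It follows that $H(x,Du_\sigma)\to H(x,Du)$ and $b_\sigma\to b$ in $L^2(Q)$, and that $m_\sigma b_\sigma\rightharpoonup mb$. Passing to the limit against test functions shows that $(u,m)$ solves $(\mathrm{MFG}_0)$. The bounds (6) persist in the sense of distributions.

**The limit is a weak solution.** Multiplying (FP) by $m_\sigma$ gives

$$\frac12\frac d{dt}\int m_\sigma^2+\sigma\int|Dm_\sigma|^2+\int|(-\Delta)^{s/2}m_\sigma|^2=\frac12\int m_\sigma^2\operatorname{div}b_\sigma\le C.\tag{7}$$

Thus $m\in L^2(0,T;H_2^s)$. The same holds for $u$, since $u$ and $Du$ are bounded. The equations

$$\partial_tu=(-\Delta)^su+H(x,Du)-F[m],\qquad\partial_tm=-(-\Delta)^sm+\operatorname{div}(mb)\tag{8}$$

now give $\partial_tu\in L^2(0,T;H_2^{-s})$ and $\partial_tm\in L^2(0,T;H_2^{-1})$. This proves (1).

**Regularity for $s\le1/2$.** By (6) and (T5), $u(t)$ is bounded in $W^{1,p}\subset H_p^{2s}$, and $m(t)$ is bounded in $L^p\subset H_p^{2s-1}$. By (8), $\partial_tu$ is then bounded in $L^p$, and $\partial_tm$ is bounded in $H_p^{-1}$. Hence $(u,m)\in\mathcal H_p^{2s}\times\mathcal H_p^{2s-1}$.

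**Regularity for $s>1/2$.** Proposition 4 applies with $\sigma=0$, so $(u,m)$ is classical. It also shows that each $w\in\{u,m,mb\}$ belongs to $X^2$ and is Lipschitz on $Q$. Applying (T2) between $C^0$ and $C^2$ gives

$$\|w(\cdot+h,t')-w(\cdot,t)\|_{C^{1+s}}\le C\big(|h|+|t'-t|\big)^{\bar\alpha},\qquad\bar\alpha=\frac{1-s}2.$$

Both $D$ and $(-\Delta)^s$ commute with translations and are bounded from $C^{1+s}$ to $C^0$. So $Dw$ and $(-\Delta)^sw$ are $\bar\alpha$-Hölder on $Q$.

The functions $H(x,Du)$ and $F[m]$ are Lipschitz on $Q$, by Proposition 4 and (F). By (8), $\partial_tu$ and $\partial_tm$ are therefore $\bar\alpha$-Hölder as well. Since $\bar\alpha/(2s)<\bar\alpha$, this proves (B). ∎

*Remark.* The proof in [CG] also lists weak convergence of $u_\sigma$, $m_\sigma$ and $\partial_tm_\sigma$ in the spaces in (1). This follows from boundedness in those spaces. For $m_\sigma$ and $\partial_tm_\sigma$, use (7) and (FP). For $u_\sigma$, square the equation $-\partial_tu_\sigma+Au_\sigma=F[m_\sigma]-H$ and integrate to get

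$$\|\partial_tu_\sigma\|_{L^2(Q)}^2\le\|F[m_\sigma]-H(x,Du_\sigma)\|_{L^2(Q)}^2+\int u_TAu_T\le C.$$

## 6. Uniqueness: proofs of (C) and (D)

Let $(u_i,m_i)$, $i=1,2$, solve $(\mathrm{MFG}_0)$. Write $H_i=H(x,Du_i)$ and $b_i=D_pH(x,Du_i)$, and set

$$v=u_1-u_2,\quad\mu=m_1-m_2,\quad f=F[m_1]-F[m_2]-H_1+H_2,\quad G=m_1b_1-m_2b_2.$$

Then

$$-\partial_tv+Av=f,\quad v(T)=0,\qquad\partial_t\mu+A\mu=\operatorname{div}G,\quad\mu(0)=0.\tag{9}$$

### Proof of (C)

Existence follows from (A) and (B). Suppose both pairs are weak solutions. The Fourier form of (9) gives

$$\big(\hat v_k\overline{\hat\mu_k}\big)'=-\hat f_k\overline{\hat\mu_k}-\widehat{(Dv)}_k\cdot\overline{\hat G_k}.$$

Integrate in $t$ and sum over $k$. Since $f,\mu,Dv,G\in L^2(Q)$, Parseval's identity yields $\iint(f\mu+Dv\cdot G)=0$. This reads

$$\iint(F[m_1]-F[m_2])\mu+\iint m_1\big[H_2-H_1+b_1\cdot Dv\big]+\iint m_2\big[H_1-H_2-b_2\cdot Dv\big]=0.$$

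The last two integrands are nonnegative by convexity. Strict monotonicity therefore forces $m_1=m_2$.

Next, $Av\in L^2(Q)$. For $s\le1/2$ this holds because $Dv$ is bounded, and for $s>1/2$ it follows from Proposition 4. So $\partial_tv\in L^2(Q)$, and convexity gives

$$-\partial_tv+Av=H_2-H_1\le-b_2\cdot Dv\quad\text{a.e.}\tag{10}$$

We also have $\int v^+Av\ge0$ for a.e. $t$. Indeed,

$$\int v^+(v-P_hv)\ge\int(v^+)^2-\int v^+P_h(v^+)\ge0,$$

and we divide by $h$ and let $h\to0$.

Multiply (10) by $2v^+$, and test $\operatorname{div}b_2\le C$ against the nonnegative Lipschitz function $v^+(t)^2$. For a.e. $t$ we obtain

$$-\frac d{dt}\int(v^+)^2\le-\int b_2\cdot D\big((v^+)^2\big)\le C\int(v^+)^2.$$

Since $v(T)=0$, Gronwall's lemma gives $v\le0$. Exchanging the two solutions gives $v=0$. ∎

Of the conditions in (1), only $\operatorname{div}b_i\le C$ was used. For $s>1/2$ this is automatic by Proposition 5, so uniqueness then holds among all solutions.

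### Proof of (D)

Let $s>1/2$ and $T\le1$. By Propositions 4 and 5, the gradients $Du_i$ are bounded by a constant independent of $T$ and of the solutions. Put

$$\delta=\|Dv\|_{L^\infty(Q)}+\operatorname*{ess\,sup}_t\|\mu(t)\|_{L^1}<\infty.$$

We have $\mathbf d_1(m_1,m_2)\le C\|\mu\|_{L^1}$, $G=\mu b_1+m_2(b_1-b_2)$ and $\|m_2(t)\|_{L^1}=1$. Hence

$$\|f(t)\|_\infty+\|G(t)\|_{L^1}\le C\delta\quad\text{for a.e. }t.$$

By (9), $Dv=DS^*f$ and $\mu=\operatorname{div}SG$. Young's convolution inequality and (4) with $j=1$ give

$$\delta\le C\delta\int_0^T\tau^{-1/(2s)}d\tau=C'\,T^{1-1/(2s)}\,\delta.$$

Choose $T^*\le1$ with $C'(T^*)^{1-1/(2s)}<1$. For $T\le T^*$ we get $\delta=0$. Thus $\mu=0$ and $f=0$, and so $v=S^*f=0$. ∎

## References

- **[Ca]** P. Cardaliaguet, *Notes on Mean Field Games* (from P.-L. Lions' lectures at the Collège de France), 2013.
- **[CG]** M. Cirant and A. Goffi, *On the existence and uniqueness of solutions to time-dependent fractional MFG*, arXiv, 2018; SIAM J. Math. Anal. 51 (2019). Numbering refers to the arXiv source.
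- **[EJ]** O. Ersland and E. R. Jakobsen, *On fractional and nonlocal parabolic mean field games in the whole space*, J. Differential Equations 301 (2021).
- **[Fe]** W. Feller, *An Introduction to Probability Theory and Its Applications*, Vol. II, 2nd ed., Wiley, 1971.
- **[GT]** D. Gilbarg and N. S. Trudinger, *Elliptic Partial Differential Equations of Second Order*, 2nd ed., Springer, 1983.
- **[Hö]** L. Hörmander, *The boundary problems of physical geodesy*, Arch. Rational Mech. Anal. 62 (1976).
- **[LL]** J.-M. Lasry and P.-L. Lions, *Mean field games*, Japan. J. Math. 2 (2007).
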